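\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\RM{\mathbb{R}}
\def\ZM{\mathbb{Z}}
\def\CM{\mathbb{C}}
\def\QM{\mathbb{Q}}
\def\FM{\mathbb{F}}
\def\SM{\mathbb{S}}
\def\gg{\mathfrak{g}}
\def\hh{\mathfrak{h}}
\def\SU{\mathrm{SU}}
\def\U{\mathrm{U}}
\def\A{\mathrm{A}}
\def\B{\mathrm{B}}
\def\C{\mathrm{C}}
\def\D{\mathrm{D}}
\def\E{\mathrm{E}}
\def\F{\mathrm{F}}
\def\G{\mathrm{G}}
\def\T{\mathrm{T}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\ch{\mathrm{ch}}
\def\RR{{\mathcal R}}
\newcommand{\stir}[2]{\genfrac\{\}{0pt}{}{#1}{#2}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
\newtheorem{ere}[epr]{Remark}
\newtheorem{exe}[epr]{Example}

\title[Weakly complex and almost complex homogeneous spaces]{Weakly complex and almost complex homogeneous spaces of equal rank}
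\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a simply connected compact homogeneous space of positive Euler characteristic is weakly complex if and only if its isotropy representation becomes complex after adding a representation of the transitive group, and we list these spaces. This corrects the classification of Moroianu and Semmelmann, whose list contains infinitely many spaces which are not weakly complex and omits one which is. We then study almost complex structures. The spaces $\Sp(n)/(\Sp(1)^p\times\T^{n-p})$, $p\ge2$, have no invariant one. We prove that for large $n$ they are nevertheless almost complex if $p\le n/60$, and that they are not if $p\ge\frac23(n+\log_2n)$.
\end{abstract}

\maketitle

\section{Introduction}

A simply connected compact homogeneous space of positive Euler characteristic can be written as $M=G/H$, where $G$ is compact and simply connected and $H$ is a closed connected subgroup of the same rank. We call such a quotient an {\em equal rank space}. It is {\em weakly complex} if the sum of $\T M$ and a trivial bundle admits a complex structure. This paper is concerned with a problem raised by Moroianu and Semmelmann \cite{ms}: {\em determine the equal rank spaces which are weakly complex, and those which are almost complex}, without assuming that the structures are invariant.

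The invariant almost complex structures were studied by Hermann \cite{h}, and the stably parallelizable spaces by Singhof and Wemmer \cite{sw}. Gauduchon, Moroianu and Semmelmann \cite{gms} determined the weakly complex inner symmetric spaces, apart from one case settled in \cite{ms}. The main result of \cite{ms} is a list of the weakly complex equal rank spaces. That list turns out to need corrections in both directions. Our first theorem gives the correct one, and shows that the existence of a weakly complex structure is a property of the isotropy representation.

\begin{ath}\label{main1}
For an equal rank space $M=G/H$ the following are equivalent:
\begin{enumerate}
\item $M$ is weakly complex.
\item There is a real representation $V$ of $G$ such that $\gg/\hh\oplus V$ has an $H$-invariant complex structure.
\item $M$ is a product of equal rank spaces, each of which has an invariant almost complex structure or is one of
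\begin{itemize}
\item[(B)] $\SO(2p+2q+1)/(\SO(2p)\times\U(q_1)\times\dots\times\U(q_l))$, where $p\ge2$ and $q=\sum q_i\ge0$;
\item[(C)] $M_{p,q}:=\Sp(p+q)/(\Sp(1)^p\times\T^q)$, where $p\ge2$ and $q\ge0$;
\item[(F)] $\F_4/H$, where $H\subset\Spin(8)$ is $\Spin(8)$, $\Spin(6)\times\T^1$, $\Spin(4)\times\U(2)$ or $\Spin(4)\times\T^2$.
\end{itemize}
\end{enumerate}
No space in {\rm(B)}, {\rm(C)} or {\rm(F)} has an invariant almost complex structure.
\end{ath}

The three families have a uniform description: $G$ is of type $\B_n$, $\C_n$ or $\F_4$, and $H$ is the centralizer of a torus in the subgroup defined by the long roots. In particular, and contrary to \cite[Thm.~1.1]{ms}, the space $\Sp(p+q)/(\Sp(1)^p\times U)$ with $p\ge2$ and $U\subset\U(q)$ of rank $q$ is weakly complex only if $U$ is a torus. On the other hand $\F_4/(\Spin(6)\times\T^1)$ has to be added. Remark \ref{errors} locates the discrepancies. The new obstruction comes from reducing the $K$-ring modulo the elements $\xi+\bar\xi$, an idea which we take from the work of Zibrowius \cite{z} and Hemmert \cite{he} on the $KO$-theory of flag varieties.

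Whether these spaces are almost complex is not decided in \cite{ms}. In view of the equivalence of (1) and (2), one might expect that for simple $G$ an almost complex equal rank space has an invariant almost complex structure, up to a few exceptions such as $\SO(7)/\SO(6)$. We prove this for $G$ not of type $\B$, $\C$ or $\F$ (Corollary \ref{rigid}). Our second theorem shows that it fails in type $\C$ in every large rank.

\begin{ath}\label{main2}
Let $p\ge2$ and $n=p+q$.
\begin{enumerate}
\item There is $n_0$ such that $M_{p,q}$ is almost complex whenever $n\ge n_0$ and $p\le n/60$.
\item If $M_{p,q}$ is almost complex, then $p<2q+2\log_2n$.
\item If a space in {\rm(B)} is almost complex, then $p\le q+6\log_3n+4$ and $p\le(2l+4)\log_3n+3$.
\end{enumerate}
\end{ath}

For fixed $n$, the space $M_{p,n-p}$ is almost complex exactly when $p$ does not exceed a certain threshold. The theorem determines this threshold up to a constant factor. We do not obtain a full classification of the almost complex equal rank spaces: the cases of (B) and (C) not covered here, the last three spaces in (F), and products remain open.

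Parts (2) and (3) rest on the divisibility of top Chern numbers. This method goes back to Borel and Serre \cite{bs53}, and was applied to products with spheres and to sphere bundles in \cite{ds,ct,ly}. For part (1) we have to construct a weakly complex structure whose top Chern number is not too divisible. The difficulty lies at the prime $2$, where the problem is reduced to a combinatorial one.

\section{Preliminaries on compact Lie groups}

Subgroups are closed and connected, and are named after their Lie algebras. A subgroup of maximal rank in a product is a product of subgroups \cite{bs49}, so an equal rank space is a product of equal rank spaces of simple groups. We recall the following consequences of the Borel--de Siebenthal classification.

\begin{elem}[\cite{bs49}, see {\cite[Sect.~2]{ms}}]\label{sub}
Up to conjugation, the subgroups of maximal rank of $\B_n$ and $\C_n$ are the block subgroups
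$$\B_m\times\D_{p_1}\times\dots\times\D_{p_k}\times U\quad(m\ge0,\ p_i\ge2),\qquad \C_{p_1}\times\dots\times\C_{p_k}\times U\quad(p_i\ge1),$$
where $U=\U(q_1)\times\dots\times\U(q_l)$ and $k,l\ge0$. The maximal subgroups of maximal rank of $\F_4$ are $\B_4$, $\C_3\times\A_1$ and $\A_2\times\A_2$. A product of groups of type $\A$ has no proper semi-simple subgroup of maximal rank.
\end{elem}

Fix a maximal torus of $H$. Let $\RR_H\subset\RR$ be the root systems of $H$ and $G$, and let $Q_H\subset Q$ be the lattices which they span. Then $\RR\cap Q_H=\RR_H$ \cite[Ch.~VI, \S1.7]{b}. We say that a root has {\em order two} if its class in $Q/Q_H$ has order two. The next lemma is standard.

\begin{elem}\label{inv}
If no root has order two, then $G/H$ has an invariant almost complex structure. This is the case when $H$ is the centralizer of a torus.
\end{elem}

\begin{proof}
Choose one element from each pair $\pm\gamma\in Q/Q_H$ with $2\gamma\ne0$. The root spaces belonging to the chosen classes span an $H$-submodule of $(\gg/\hh)\otimes\CM$ which is complementary to its conjugate. For the centralizer of a torus, $Q/Q_H$ is torsion-free.
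\end{proof}

For $G=\B_n$, $\C_n$ ($n\ge2$) or $\F_4$, the long roots define a subgroup $G_0=\D_n$, $(\C_1)^n$ or $\D_4$ respectively.

\begin{elem}\label{long}
There is a real representation $V$ of $G$ whose restriction to $G_0$ is the sum of $\gg/\gg_0$ and a trivial representation of even dimension.
\end{elem}

\begin{proof}
Take $\RM^{2n+1}$, the real form of $\Lambda^2\CM^{2n}$ (as in \cite[Lemma 6.1]{ms}), or the $26$-dimensional representation of $\F_4$. In each case the non-zero weights are the short roots, with multiplicity one. Add a trivial line if necessary.
\end{proof}

\section{Weakly complex structures on homogeneous spaces}

A product is weakly complex if and only if its factors are. If $H\subset H'\subset G$ and $G/H$ is weakly complex, then so is the fibre $H'/H$, since its normal bundle is trivial \cite[Lemmas 3.2 and 3.4]{ms}. As in \cite{ms}, we combine these facts with the following result, whose proof is not affected by the corrections made here.

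\begin{ath}[{\cite[Thm.~1.3]{gms}, \cite[Thm.~4.3]{ms}}]\label{sym}
A weakly complex, simply connected, irreducible inner symmetric space of compact type is an even-dimensional sphere or is Hermitian symmetric.
\end{ath}

\begin{elem}\label{two}
If $G/H$ is weakly complex and $\alpha$ is a root of order two, then the root system $\RR\cap(Q_H+\ZM\alpha)$ has a component of type $\B_m$ with $m\ge2$.
\end{elem}

\begin{proof}
Let $H'\supset H$ be the subgroup with this root system. Its Lie algebra is graded by $(Q_H+\ZM\alpha)/Q_H\cong\ZM/2$, with even part $\hh$. Thus $H'/H$ is an inner symmetric space of positive dimension. It has no Hermitian factor, because $H$ and $H'$ have the same semi-simple rank. By Theorem \ref{sym}, its factors are spheres $\B_m/\D_m$ with $m\ge2$.
\end{proof}

We need one more obstruction. Let $R(\cdot)$ denote the complex representation ring. By a theorem of Pittie \cite{p}, for every equal rank space the associated bundle construction gives a ring isomorphism
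\begin{equation}\label{pittie}
R(H)\otimes_{R(G)}\ZM\cong K(G/H),
\end{equation}
where $R(G)$ acts on $\ZM$ through the dimension. It commutes with complex conjugation.

\begin{epr}\label{obs}
Let $H=\Sp(1)^p\times\U(q_1)\times\dots\times\U(q_l)\subset\Sp(n)$ be of rank $n$, with $p\ge2$ and $q_1\ge2$. Then $M=\Sp(n)/H$ is not weakly complex.
\end{epr}

\begin{proof}
Embed $\Sp(1)$ diagonally in $\Sp(1)\times\Sp(1)\times\SU(2)\subset H$, where $\SU(2)\subset\U(q_1)$. We have $R(\Sp(1))=\ZM[h]$, with $h$ the standard representation. Restriction defines a ring homomorphism
$$\varphi:R(H)\to\ZM[h]\to\FM_2[h]/(h^4),\qquad\varphi(\bar\xi)=\varphi(\xi).$$
The representation $\CM^{2n}$ of $\Sp(n)$ restricts to $4h+(2n-8)$. Therefore
$$\sum_k\varphi(\Lambda^k\CM^{2n})t^k=(1+ht+t^2)^4(1+t)^{2n-8}=(1+t^8)(1+t)^{2n-8}=(1+t)^{2n}.$$
These exterior powers generate $R(\Sp(n))$, so on this ring $\varphi$ is the dimension modulo $2$. By \eqref{pittie}, $\varphi$ descends to $K(M)$.

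If $M$ is weakly complex, then $\T M\otimes\CM+2k=\xi+\bar\xi$ in $K(M)$ for some $\xi$ and some integer $k$, whence $\varphi(\T M\otimes\CM)=0$. Now let $E_i$ be the standard representation of the $i$-th factor $\Sp(1)$. Since $\Sp(p)\times\prod\U(q_i)$ is the centralizer of a torus, we have
$$(\gg/\hh)\otimes\CM=W\oplus\bar W\oplus\bigoplus_{i<j}E_i\otimes E_j$$
for some $H$-module $W$. As $\varphi(E_1)=\varphi(E_2)=h$ and $\varphi(E_i)=0$ for $i\ge3$, we get $\varphi(\T M\otimes\CM)=h^2\ne0$.
\end{proof}

\section{The classification of weakly complex spaces}

\begin{epr}\label{BC}
Let $G=\B_n$ or $\C_n$. If the equal rank space $G/H$ is weakly complex and $H$ is not the centralizer of a torus, then $G/H$ belongs to {\rm(B)} or {\rm(C)} respectively. In particular, if $G/H$ is weakly complex and $H$ is proper and semi-simple, then $H=G_0$.
\end{epr}

\begin{proof}
Write $H$ as in Lemma \ref{sub}. For $G=\B_n$ we have $k\ge1$, since otherwise $H$ is the centralizer of a torus. If $k\ge2$ or $m\ge1$, then $\D_{p_1+p_2}/(\D_{p_1}\times\D_{p_2})$ or $\B_{m+p_1}/(\B_m\times\D_{p_1})$ occurs as a fibre $H'/H$, contrary to Theorem \ref{sym}. Thus $k=1$ and $m=0$.

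For $G=\C_n$ we similarly have $k\ge2$. Theorem \ref{sym}, applied to the fibres $\C_{p_i+p_j}/(\C_{p_i}\times\C_{p_j})$, shows that all $p_i$ equal $1$. By Proposition \ref{obs}, so do all $q_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(2) implies (1) because $G\times_HV$ is a trivial bundle. For the other implications we may assume that $G$ is simple.

Assume (3). If there is an invariant almost complex structure, take $V=0$. Otherwise $H$ is the centralizer of a torus in $G_0$. With $V$ as in Lemma \ref{long},
$$\gg/\hh\oplus V\cong\gg_0/\hh\oplus(\gg/\gg_0\otimes\CM)\oplus\RM^{2k}$$
as $H$-modules, and each summand is complex. This gives (2).

Assume (1), and that $M$ has no invariant almost complex structure. By Lemma \ref{inv} there is a root $\alpha$ of order two. By Lemma \ref{two}, $G$ is of type $\B_n$, $\C_n$ or $\F_4$. Proposition \ref{BC} deals with the first two types, so let $G=\F_4$. Let $H'$ be the centralizer of the identity component of the centre of $H$. Its root system $\RR\cap\QM\RR_H$ corresponds to a subdiagram of the Dynkin diagram. It contains $\alpha$, so by Lemma \ref{two} it is of type $\B_2$, $\B_3$, $\C_3$ or $\F_4$.

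{\bf Case 1:} $H'\ne\F_4$. Proposition \ref{BC}, applied to $H'/H$, shows that $\RR_H$ consists of the long roots of $H'$. This gives the last three spaces in (F).

{\bf Case 2:} $H'=\F_4$, so that $H$ is semi-simple. If $H\subset\A_2\times\A_2$, then equality holds and $Q/Q_H\cong\ZM/3$, which contradicts the existence of $\alpha$. Thus $H$ lies in $\B_4$ or in $\C_3\times\A_1$, and the inclusion is proper by Theorem \ref{sym}. By Proposition \ref{BC}, either $H=\D_4$, or $H=(\A_1)^4$ with all roots long. In the second case $\D_4/(\D_2\times\D_2)$ is a fibre, contrary to Theorem \ref{sym}. This proves (3).

Finally, each space in (B), (C) and (F) has a fibre $H'/H=\B_m/\D_m$ with $m\ge2$. An invariant complex structure on $\gg/\hh$ commutes with the maximal torus, so it preserves the real root spaces, and hence $\hh'/\hh=\RM^{2m}$. But no complex structure on $\RM^{2m}$ commutes with $\SO(2m)$.
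\end{proof}

\begin{ere}\label{errors}
Theorem \ref{main1} differs from the statements of \cite{ms} in three places.

a) The proof of \cite[Prop.~6.3]{ms} treats the real form of $\Lambda^2(\CM^q\oplus\bar\CM^q)$ as a complex representation of $U\subset\U(q)$. It is in fact the sum of a complex representation and the adjoint representation of $U$.

b) In the proof of \cite[Thm.~6.4]{ms}, $\D_3\times\T^1\subset\F_4$ is taken to be the centralizer of its centre. That centralizer is $\B_3\times\T^1$. Moreover $\F_4/(\D_3\times\T^1)$ is not stably parallelizable, because its fibre $\D_4/(\D_3\times\T^1)$ is a complex quadric with $p_1\ne0$.

c) The space $\E_8/(\A_5\times\A_2\times\A_1)$ of \cite[Thm.~5.2]{ms} is not weakly complex. The centralizer of the factor $\A_2$ is $\E_6$, so $\E_6/(\A_5\times\A_1)$ is a fibre.
\end{ere}

\begin{ecor}\label{rigid}
Let $G/H$ be an almost complex equal rank space. Assume either that $G$ has no factor of type $\B_n$, $\C_n$ $(n\ge2)$ or $\F_4$, or that $G$ is simple, $H$ is semi-simple and $(G,H)\ne(\B_3,\D_3)$. Then $G/H$ has an invariant almost complex structure.
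\end{ecor}

\begin{proof}
By Theorem \ref{main1}, only the spaces $G/G_0$ have to be excluded. For spheres this is \cite{bs53}. The spaces $\C_n/(\C_1)^n$ and $\F_4/\D_4$ are stably parallelizable by Lemma \ref{long}, and their rational cohomology lies in degrees divisible by $4$. An almost complex structure $\xi$ would satisfy $c(\xi)^2=c(\xi)c(\bar\xi)=1$ rationally, which forces $\chi=0$.
\end{proof}

\begin{exe}
The space $\SO(7)/(\SO(4)\times\SO(2))$ in (B) is almost complex, since it fibres over $\SM^6$ with complex vertical bundle. In the same way $M_{p-1,q+1}$ is an oriented $\SM^2$-bundle over $M_{p,q}$. Hence {\em if $M_{p,q}$ is almost complex, so is $M_{p-1,q+1}$}.\label{mono}
\end{exe}

\section{Obstructions to almost complex structures}

Let $M$ be closed, connected and oriented, of dimension $2N$. A {\em stable structure} is a class $\xi\in K(M)$ whose realification is stably equivalent to $\T M$. If $\xi$ is a stable structure, so is $\xi+w-\bar w$ for every $w\in K(M)$. We use the criterion of Sutherland \cite[Thm.~1.1]{s} and Thomas \cite[Thm.~1.7]{t}: {\em $M$ has an almost complex structure inducing its orientation if and only if $\int_Mc(\xi)=\chi(M)$ for some stable structure $\xi$.} Chern classes will be computed from
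\begin{equation}\label{log}
\log c(\xi)=\sum_{j=1}^N(-1)^{j-1}(j-1)!\,\ch_j(\xi).
\end{equation}

For a prime $\ell$, let $v_\ell$ be the $\ell$-adic valuation and $\sigma_\ell$ the sum of digits in base $\ell$, so that $(\ell-1)v_\ell(m!)=m-\sigma_\ell(m)$. If $j=\sum j_i$ with $j_i\ge0$, and at least $d$ of the $j_i$ are positive, it follows that
\begin{equation}\label{leg}
(\ell-1)\,v_\ell\left(\frac{(j-1)!}{\prod j_i!}\right)\ge d-1-\sigma_\ell(j-1).
\end{equation}
Divisibility of cohomology classes by powers of $\ell$ refers to $H^*(M;\ZM_{(\ell)})$ modulo torsion. If $u$ has positive degrees and is divisible by $\ell^e>2$, then so is $\exp(u)-1$.

A reflection in the Weyl group of $G$ which preserves $\RR_H$ acts on $G/H$ by right translation. If it fixes the product of the positive roots of $H$, it reverses the orientation of $G/H$, since it changes the sign of the product of all positive roots.

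\begin{proof}[Proof of Theorem \ref{main2} (3)]
Here $N<n^2$ and $\chi=2^{q+1}n!/(p!\prod q_i!)$. We first show that
\begin{equation}\label{three}
p\le2v_3(\chi)+4\log_3n+3.
\end{equation}
Let $y_1,\dots,y_p,x_1,\dots,x_q$ be the standard coordinates on the Cartan algebra, the $y_i$ belonging to $\SO(2p)$. The reflection $y_1\mapsto-y_1$ gives an orientation reversing diffeomorphism $\iota$. By \eqref{pittie}, any $\xi\in K(M)$ is represented by a virtual $H$-module, whose weights have coordinates in $\frac12\ZM$. Even sign changes of the $y_i$ lie in the Weyl group of $H$, so the character of $\xi-\iota^*\xi$ is odd in each $y_i$. Thus every monomial of $\ch(\xi-\iota^*\xi)$ contains all the $y_i$. Its coefficient lies in $\ZM[\frac12]/\prod j_i!$, where the $j_i$ are its exponents.

For $j\le N$ we have $\sigma_3(j-1)\le4\log_3n+2$. If \eqref{three} fails, then by \eqref{log} and \eqref{leg} the polynomial $\log c(\xi-\iota^*\xi)$ is divisible by $3^e$, where $e=v_3(\chi)+1$. The same holds for its cohomology class, because the Weyl group invariants of $H$ over $\ZM_{(3)}$ are generated by Pontryagin, Euler and Chern classes. Hence
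$$\int c(\xi)\equiv\int c(\iota^*\xi)=-\int c(\xi)\pmod{3^e},$$
so $\int c(\xi)\ne\pm\chi$. This proves \eqref{three}. The two bounds now follow from $2v_3(\chi)\le q+\sigma_3(p)-\sigma_3(n)\le q+2\log_3n+1$ and from $v_3(\chi)\le l\log_3n$. The latter holds because $\lfloor n/3^a\rfloor-\lfloor p/3^a\rfloor-\sum_i\lfloor q_i/3^a\rfloor\le l$ for every $a$.
\end{proof}

From now on $M=M_{p,q}$ with $p\ge2$ and $n=p+q$. Then
$$N=n^2-p,\qquad\chi=2^qn!,\qquad v_2(\chi)=p+2q-\sigma_2(n).$$
Let $L_1,\dots,L_q$ be the tautological line bundles, with $c_1(L_j)=x_j$. Let $E_1,\dots,E_p$ be the tautological quaternionic line bundles, with Chern roots $\pm y_i$. Put $X_j=x_j^2$ and $Y_i=y_i^2$. Exchanging two of the $E_i$ reverses the orientation. Since $M$ fibres over the stably parallelizable space $M_{n,0}$ with vertical bundle $\xi_0:=\sum L_j^2$, the class $\xi_0$ is a stable structure.

The space $B=\Sp(n)/(\Sp(p)\times\T^q)$ is a tower of complex projective bundles with fibres $\CM\mathrm P^{2(n-j)+1}$, $1\le j\le q$, and $\pi:M\to B$ is a tower of quaternionic projective bundles. The projective bundle theorems give the following facts.
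\begin{itemize}
\item $H^*(M;\ZM)$ is torsion-free. It is generated by the $x_j$ and the $Y_i$, subject to $\prod(1+X_j)\prod(1+Y_i)=1$. In particular $x_1^{2n}=0$, and the $x_j$ satisfy no polynomial relation of degree less than $2p+2$.
\item $K(B)$ is a quotient of $P=\ZM[L_1^{\pm1},\dots,L_q^{\pm1}]$, and $K(M)$ has a $K(B)$-basis consisting of monomials $\eta^\alpha$ in the self-conjugate classes $\eta_i=E_i-2$.
\end{itemize}
Let $I\subset P$ be the ideal generated by the elements $\epsilon_j=L_j-1$.

\begin{elem}\label{tate}
If $z\in P$ and $z+\bar z\in I^{m+1}$ with $m\ge0$, then $z\in w-\bar w+I^m$ for some $w\in P$.
\end{elem}

\begin{proof}
Put $\zeta_j=\epsilon_j+\bar\epsilon_j=\epsilon_j^2L_j^{-1}$. The products $\prod\epsilon_j^{\delta_j}\zeta_j^{a_j}$ with $\delta_j\in\{0,1\}$ form a basis of $P$, and those with $\sum(\delta_j+2a_j)\ge m$ span $I^m$. Since $z\in I$, we can write
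$$z=\sum_{j,a}\zeta_j^a(\epsilon_jb_{ja}+\zeta_jb'_{ja}),$$
where $b_{ja}$ and $b'_{ja}$ involve only $L_{j+1},\dots,L_q$. For $w=\epsilon_j\bar b$ one has $\zeta_jb=\epsilon_j(b+\bar b)-(w-\bar w)$. We may therefore assume that all $b'_{ja}$ vanish. Then
$$z+\bar z=\sum_{j,a}\zeta_j^a\big(\epsilon_j(b_{ja}-\bar b_{ja})+\zeta_j\bar b_{ja}\big).$$
Comparing with the basis gives $\zeta_j^{a+1}\bar b_{ja}\in I^{m+1}$, and hence $\zeta_j^a\epsilon_jb_{ja}\in I^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (2)]
Assume that $p\ge2q+2\log_2n$. It suffices to show that $2^{p+2q}$ divides $\int c(\xi)$ for every stable structure $\xi$. We may take $\xi$ of the same rank as $\xi_0$. Then $z=\xi-\xi_0$ satisfies $z+\bar z=0$, and so do its coefficients in the basis $\eta^\alpha$. The Chern character shows that the kernel of $P\to K(B)$ lies in $I^{2p+2}$. By Lemma \ref{tate},
$$\xi=\xi_0+z'+\sum_\nu\eta^{\alpha(\nu)}(\lambda_\nu-\bar\lambda_\nu),\qquad z'\in I^{2p+1}K(M),$$
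where the $\lambda_\nu$ are monomials in the $L_j^{\pm1}$.

The class $\ch(z')$ is an integral combination of terms $e^\mu\prod_{i=1}^{2p+1}(e^{x_{j_i}}-1)$, with $\mu$ an integral linear form. By \eqref{log} and \eqref{leg}, the coefficients of $\log c(z')$ have $2$-adic valuation at least $2p-2\log_2n\ge p+2q$. Thus $c(z')\equiv1$ modulo $2^{p+2q}$.

Next, we claim that $g=c(\eta^\alpha(\lambda-\bar\lambda))-1$ is divisible by $2^{1+\sum_i\min(\alpha_i,2)}$. For $\alpha=0$ this holds because $g=2c_1(\lambda)/(1-c_1(\lambda))$. For $\alpha\ne0$ we use $\ch(\eta_i)=e^{-y_i}(e^{y_i}-1)^2$ and the expansion
\begin{equation}\label{stir}
(e^y-1)^k=k!\sum_{a\ge k}\stir ak\frac{y^a}{a!},
\end{equation}
in which the Stirling numbers $\stir ak$ are integers. They show that $j!\,\ch_j(\eta^\alpha\lambda)$ is divisible by $\prod(2\alpha_i)!$. The claim follows, since $\log(1+g)=2\sum_{j\text{ odd}}j!\,\ch_j(\eta^\alpha\lambda)/j$.

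Modulo $2^{p+2q}$, the number $\int c(\xi)$ is thus a sum of integrals $\int c(\xi_0)g_{\nu_1}\cdots g_{\nu_m}$ with $m\ge0$. Consider the $p\times m$ matrix with columns $\alpha(\nu_1),\dots,\alpha(\nu_m)$. If two rows agree, the integrand is invariant under the exchange of two of the $E_i$, and the integral vanishes. Otherwise at most one row is zero and at most $m$ rows are unit vectors. Every other row contributes at least $2$ to the exponent in the claim. The valuation of the integral is then at least $m+(2p-2-m)=2p-2\ge p+2q$.
\end{proof}

\section{Non-invariant almost complex structures}

In this section we prove Theorem \ref{main2} (1). By Example \ref{mono} we may replace $p$ by $p+1$. We therefore assume that
$$N\text{ is odd},\qquad2\le p\le n/60+1,\qquad n\text{ is large}.$$
All error terms are uniform in $p$.

We order the monomials in $x_1,\dots,x_q$ lexicographically by their exponent vectors, and put $\omega=\prod_jx_j^{2(n-j)+1}$. From the tower structure of $B$ we see that $\int_B\omega=\pm1$ and that every monomial larger than $\omega$ vanishes in $H^*(B)$. A monomial with an even exponent has integral zero over $B$, since $x_j\mapsto-x_j$ reverses the orientation. Finally, integration along the fibre is given by the usual formula
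\begin{equation}\label{gysin}
\pi_*\big(f_1(Y_1)\cdots f_p(Y_p)\big)=\pm\det\big(f_i(Y_j)\big)\Big/\prod_{i<j}(Y_i-Y_j).
\end{equation}

Let $2^b$ be the power of $2$ with $p\le2^b<2p$. Let $\kappa$ be the least integer with $\kappa\ge n/3+1$ and $\kappa\equiv-1\pmod{2^b}$, and put $k=2\kappa-1$. Then
\begin{equation}\label{k}
\binom\kappa{p-1}\text{ is odd},\qquad\frac{2n}3<k\le\frac{2n}3+4p+1\le\frac{11n}{15}+5.
\end{equation}
For $i=1,2$ set $w_i=(L_1-1)^kE_i$ and $z_i=w_i-\bar w_i$. By \eqref{log} and \eqref{stir}, the class $u_i=\log c(z_i)$ is
\begin{equation}\label{u}
u_i=4\,k!\sum_{\substack{a\ge k\text{ odd}\\ c\ge0}}\frac1{a+2c}\binom{a+2c}{2c}\stir ak x_1^aY_i^c=:4\,k!\,x_1^k\,\psi(X_1,Y_i).
\end{equation}
The series $\psi$ has coefficients in $\ZM_{(2)}$. Since $\binom{k+2c}{2c}\equiv\binom{\kappa-1+c}c$ modulo $2$, we have $\psi(0,Y)\equiv(1+Y)^{-\kappa}$ modulo $2$.

Let $\Lambda\subset K(M)$ be the group of all $w-\bar w$, where $w$ is a polynomial in the $L_j^{\pm1}$ and in $E_3,\dots,E_p$. The classes $c(z)$, $z\in\Lambda$, span a subring $\mathcal A$ of $H^*(M;\ZM)$. For $\rho\in\mathcal A\otimes\QM$ put
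$$\Phi(\rho)=2\int_Mc(\xi_0)\,\rho\,u_1.$$

\begin{elem}\label{local}
Suppose that for every prime $\ell$ there is $\rho\in\mathcal A\otimes\ZM_{(\ell)}$ with $v_\ell(\Phi(\rho))\le v_\ell(\chi)$. Then $M$ is almost complex.
\end{elem}

\begin{proof}
For $z\in\Lambda$ and $t\in\ZM$, consider the stable structure $\xi=\xi_0+z+t(z_1-z_2)$. We have $(u_1-u_2)^3=0$ because $3k\ge2n$. The exchange of $E_1$ and $E_2$ fixes $c(\xi_0+z)$ and changes the signs of $u_1-u_2$ and of the orientation. So only the linear term of $\exp(t(u_1-u_2))$ contributes, and
$$\int_Mc(\xi)=t\,\Phi(c(z)).$$
Since $\Phi$ is linear, for each $\ell$ some $z\in\Lambda$ satisfies $v_\ell(\Phi(c(z)))\le v_\ell(\chi)$. By \eqref{log}, $z\mapsto\Phi(c(z))$ is a polynomial with rational coefficients on the lattice $\Lambda$, and is thus $\ell$-adically continuous. By the Chinese remainder theorem, a single $z$ works for all primes $\ell\le N$. We can then choose $t$ so that $\int c(\xi)\equiv\chi$ modulo $2(N-1)!$.

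Let $\beta$ be the pull-back of a generator of $\tilde K(\SM^{2N})$ by a map of degree one. As $N$ is odd, adding $\beta-\bar\beta=2\beta$ to $\xi$ changes $\int c(\xi)$ by $\pm2(N-1)!$. Hence the value $\chi$ is attained.
\end{proof}

The ring $\mathcal A$ contains the following elements, each of the form $c(z)-1$:
\begin{equation}\label{gen}
\frac{2x}{1-x},\qquad\frac{4x_j}{(1-x_j)^2-Y_i}\quad(i\ge3),\qquad\frac{4x_1^3}{1-3x_1^2-2x_1^3}.
\end{equation}
Here $x=c_1(\lambda)$ is any integral combination of the $x_j$, and $z$ is respectively $\lambda-\bar\lambda$, $(L_j-\bar L_j)E_i$ and $L_1^2-\bar L_1^2-2(L_1-\bar L_1)$.

\begin{elem}\label{odd}
The hypothesis of Lemma \ref{local} holds for odd $\ell$.
\end{elem}

\begin{proof}
By \eqref{gen} and the nilpotence of $x_j$, the ring $\mathcal A\otimes\ZM_{(\ell)}$ contains each $x_j$. For $i\ge3$ it then contains
$$\frac{(1-x_j)^2x_j}{(1-x_j)^2-Y_i}-x_j=x_jY_i+\text{terms of higher degree}.$$
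The monomial $\omega/x_1^k$ has degree $n^2-p^2-k\ge p^2$. So some product $\rho$ of these elements has lowest term $(\omega/x_1^k)\prod_{i\ge3}Y_i^{i-1}$. The terms of \eqref{u} with $c=0$ do not contribute to $\Phi(\rho)$, by the symmetry in $E_1$ and $E_2$. The lowest of the other terms of $u_1$ is $2(k+1)!\,x_1^kY_1$. By \eqref{gysin}, $\Phi(\rho)=\pm4(k+1)!$, and $(k+1)!$ divides $n!$.
\end{proof}

For $\ell=2$ we need a combinatorial lemma. For a subset $S=\{s_0<s_1<\cdots\}$ of $\{1,\dots,q\}$ write $X^{[S]}=\prod_iX_{s_i}^{2^i}$. Put $r=q-(p-2)$ and
$$d_j=n-j\quad(2\le j\le r),\qquad d_j=n-j-(j-r-1)=2(q-j)+3\quad(r<j\le q).$$

\begin{elem}\label{comb}
There are subsets $S_2,\dots,S_r,F_1,\dots,F_f$ of $\{1,\dots,q\}$, possibly empty or repeated, such that:
\begin{enumerate}
\item $\prod_jX^{[S_j]}\prod_iX^{[F_i]}=\prod_{j=1}^qX_j^{d_j}$ for some $d_1=n/2+o(n)$;
\item $f\le2p+o(n)$;
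\item the directed graph on $\{2,\dots,r\}$ with an arrow $j\to j'$ whenever $j'\in S_j$ has no loops and no directed cycles.
\end{enumerate}
\end{elem}

\begin{proof}
We build the sets by appending indices in increasing order. When $j$ is appended to a set of size $i$, we say that $j$ {\em earns} $2^i$. Each $j\ge2$ has to earn exactly $d_j$. Fix $a$ with $n^{1/4}\le2^a<2n^{1/4}$.

{\bf Step 1.} Using indices $j\le s$, where $s=O(2^a)$, we build a stock consisting of
\begin{itemize}
\item $2^{a+1}$ auxiliary sets of each size $1,\dots,a$, and two auxiliary sets of each size $i$ with $a<i\le\log_2n$;
\item at least $n/2$ further sets of size $a$.
\end{itemize}
For fixed $i$, each operation which takes an auxiliary set from size $i$ to size $i+1$ is worth $2^i\le n/2$, and all of them together are worth $O(n)$. For $i=0,1,\dots$ in turn, we distribute these operations over a bounded number of new indices, starting at $2$, so that no index earns more than $n/2$. This uses $O(\log n)$ indices.

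Next take $d_1=\lceil n/2+2^{1-a}n\rceil$ copies of $\{1\}$. List the operations needed to bring them to size $a$ in $a-1$ rounds, each round running through the copies in the same order. The indices $j=2,3,\dots$ in turn perform as many consecutive operations from the list as they can without their total earnings exceeding $d_j$. Each operation is worth at least $2$, so an index performs at most $n/2\le d_1$ of them, and these concern distinct sets. We stop just before the index which would finish the list, and call $s$ the last index used. The list is worth $d_1(2^a-2)$, so $s$ is of the order of $2^a$. In particular it exceeds the indices in the auxiliary sets.

The operations left undone are worth at most $n$. They therefore belong to the last round, and there are at most $2^{1-a}n$ of them. So at least $n/2$ copies reach size $a$. Each $j$ with $2\le j\le s$ falls short of $d_j$ by less than $2^a$, and we make up the difference with singletons $\{j\}$. So far there are $n/2+o(n)$ sets.

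{\bf Step 2.} For $j=s+1,\dots,q$ in turn, we write $d_j=\sum_i\varepsilon_i(j)2^i$ as follows. Put $\delta_0(j)=d_j$ and $\delta_{i+1}(j)=(\delta_i(j)-\varepsilon_i(j))/2$. If $\delta_i(j)$ is odd, take $\varepsilon_i(j)=1$. If it is even, take $\varepsilon_i(j)=0$, with one exception: for each $i\ge a$, take $\varepsilon_i(j)=2$ at every second index $j$ for which $\delta_i(j)$ is even and positive. Put $U_i(j)=\sum_{s<j'\le j}\varepsilon_i(j')$.

For $i<a$ these are the binary digits of $d_j$. The $d_j$ run through consecutive integers and then through consecutive odd integers. Hence
$$|U_i(j)-(j-s)/2|\le2^{a-1}\qquad(1\le i<a).$$
Likewise $U_0(j)\ge(j-s)/2-1$ for all $j$, $U_0(j)\le(j-s)/2+1$ for $j\le r$, and $U_0(q)\le r/2+1+q-r=n/2$.

For $i\ge a$, let $A_i(j)$ be the number of $j'\in(s,j]$ with $\delta_i(j')>0$. Then $A_i-1\le U_i\le A_i$ and $A_{i+1}(j)\le A_i(j)\le j-s$. Altogether,
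\begin{equation}\label{stock}
U_i(j)-U_{i-1}(j-1)\le\begin{cases}2^{a+1}&\text{if }1\le i<a,\\(j-s)/2+2^{a+1}&\text{if }i=a,\\2&\text{if }i>a,\end{cases}
\end{equation}
and $U_i=0$ for $i>\log_2n$.

{\bf Step 3.} For $j=s+1,\dots,q$ and for all $i$ simultaneously, append $j$ to $\varepsilon_i(j)$ sets of size $i$. For $i=0$ this creates new sets. For $i\ge1$ we draw on the stock only when no set of size $i$ containing an index greater than $s$ is available. The number of sets of size $i$ drawn from the stock up to time $j$ is then the maximum of $0$ and the numbers $U_i(j')-U_{i-1}(j'-1)$, $s<j'\le j$. By \eqref{stock} the stock suffices, and (1) holds.

There are at most $n+o(n)$ sets in all. By \eqref{stock} and the bound on $U_0$, there is a positive integer $e=o(n)$ such that at most $j-s+e$ sets meet $(s,j]$, for all $s<j\le r$. Order the sets by their least element greater than $s$, putting those without one last. For $s<j\le r$, let $S_j$ be the set in position $j-s+e+1$, or $\emptyset$ if there is none. For $j\le s$ let $S_j=\emptyset$. The elements of $S_j$ are at most $s$ or greater than $j$, which gives (3). The remaining sets are the $F_i$. Since $r=n-2p+2$, their number is at most $2p+o(n)$.
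\end{proof}

Together with Lemmas \ref{local} and \ref{odd}, the next result completes the proof of Theorem \ref{main2}.

\begin{epr}
The hypothesis of Lemma \ref{local} holds for $\ell=2$.
\end{epr}

\begin{proof}
For $A\subset S\subset\{1,\dots,q\}$ put $x_A=\sum_{j\in A}x_j$ and
$$\Theta_S=\sum_{A\subset S}\frac{x_A}{1-x_A},\qquad D_S=\prod_{\emptyset\ne A\subset S}x_A.$$
By \eqref{gen}, $2\Theta_S\in\mathcal A$. Take sets as in Lemma \ref{comb}. After adding at most two copies of $\{1\}$ to the $F_i$, we have $2n-1-k-2d_1=3m$ for an integer $m$, which is positive by \eqref{k}. Define $\rho\in\mathcal A$ by
$$\rho=\Big(\frac{4x_1^3}{1-3x_1^2-2x_1^3}\Big)^m\ \prod_{j=r+1}^q\frac{4x_j}{(1-x_j)^2-Y_{j-r+2}}\ \prod_{j=2}^r2\Theta_{S_j\cup\{j\}}\ \prod_{i=1}^f(2\Theta_{F_i})^2.$$
Collecting the constant factors here and in \eqref{u}, we get $\Phi(\rho)=2^{n+2m+2f}\,k!\,J$ with $J\in\ZM_{(2)}$. We claim that $J$ is odd. Granting this, \eqref{k} and Lemma \ref{comb} give
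$$v_2(\Phi(\rho))\le n+\tfrac23(n-k)+4p+k+o(n)\le\tfrac{17}9n+\tfrac{16}3p+o(n).$$
On the other hand $v_2(\chi)=2n-p-o(n)$. Since $\frac{19}3\cdot\frac1{60}<\frac19$, the proposition follows for large $n$.

To prove the claim we compute with formal power series over $\FM_2$. A {\em unit} is a series with constant term $1$. Note that $c(\xi_0)=\prod(1+2x_j)$ reduces to $1$.

We first integrate along $\pi$. The factors involving the $Y_i$ are $\psi(X_1,Y_1)$ and $(1+X_j+Y_{j-r+2})^{-1}$ for $r<j\le q$. The determinant in \eqref{gysin} vanishes when two of these $X_j$ coincide, so it is divisible by
$$\Delta=\prod_{r<j<j'\le q}(X_j+X_{j'}).$$
With $Z=(1+Y)^{-1}$ we have $(1+X+Y)^{-1}=\sum_{c\ge0}X^cZ^{c+1}$ and $\psi(0,Y)=Z^\kappa$. So the push-forward divided by $\Delta$ has as constant term the determinant of the coefficients of $1,Y,\dots,Y^{p-1}$ in the series $1,Z,\dots,Z^{p-2},Z^\kappa$. Expanding in powers of $Z-1=Y+\cdots$ shows that this determinant is $\binom\kappa{p-1}=1$. Symmetric functions of the $Y_i$ can be expressed in cohomology by the $X_j$. Thus
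\begin{equation}\label{J}
J\equiv\int_B\upsilon\;x_1^{k+3m}\,x_{r+1}\cdots x_q\;\Delta\,\prod_{j=2}^r\Theta_{S_j\cup\{j\}}\prod_{i=1}^f\Theta_{F_i}^2,
\end{equation}
where $\upsilon$ is a unit in $\FM_2[[X_1,\dots,X_q]]$. We may assume that the $F_i$ are non-empty, since empty ones can be dropped in Lemma \ref{comb}.

Recall the classical fact that $\phi_S(t)=\prod_{A\subset S}(t+x_A)$ is an additive polynomial over $\FM_2$. Its derivative is therefore the constant $D_S$, and
\begin{equation}\label{moore}
\sum_{A\subset S}\frac1{t+x_A}=\frac{D_S}{\phi_S(t)}.
\end{equation}
For $S\ne\emptyset$ we have
$$\Theta_S=\sum_{A\subset S}\frac1{1+x_A}=\sum_{A\subset S}\frac{1+x_A}{1+x_A^2}.$$
By \eqref{moore}, $\Theta_S$ is $D_S$ times a unit. The second expression shows that each monomial of $\Theta_S$ has at most one odd exponent. It also shows that, for $j\notin S$ and $S$ possibly empty, the part of $\Theta_{S\cup\{j\}}$ which is odd in $x_j$ equals
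\begin{equation}\label{oddpart}
x_j\sum_{A\subset S}\frac1{(1+x_j+x_A)^2}=\frac{x_jD_S^2}{\phi_S(1+x_j)^2}.
\end{equation}

Only monomials with all exponents odd contribute to \eqref{J}. Odd powers of the $r-1$ variables $x_2,\dots,x_r$ can come only from the $r-1$ factors $\Theta_{S_j\cup\{j\}}$, and each factor supplies at most one. This defines a permutation $\tau$ of $\{2,\dots,r\}$ with $\tau(j)\in S_j\cup\{j\}$. By Lemma \ref{comb} (3), $\tau$ is the identity. We may therefore replace each of these factors by \eqref{oddpart}, and obtain
$$J\equiv\int_B(\text{unit})\cdot x_1^{k+3m}\,x_2\cdots x_q\;\Delta\,\prod_{j=2}^rD_{S_j}^2\prod_{i=1}^fD_{F_i}^2.$$
The smallest monomial of $x_A$ is $x_{\max A}$, so that of $D_S^2$ is $X^{[S]}$. The smallest monomial of $\Delta$ is $\prod_{j>r}X_j^{j-r-1}$. By Lemma \ref{comb} (1) and the choice of $m$, the smallest monomial of the integrand is $\omega$. All larger monomials vanish in $H^*(B)$, so $J$ is odd.
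\end{proof}

\end{document}
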